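\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amsmath,amsfonts,amsthm}

\def\o{\overline}
\def\C{\mathbb{C}}
\def\P{\mathcal{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\title{An Elementary Proof of Koiran's Theorem\\ on Liouville Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koiran determined the first-order theory of the complex field with a
Liouville function $H$ by showing that $G(\o{x},H(\o{x}))=0$ can be
solved whenever the complex polynomial map $G$ has a well balanced
zero. We give a short, self-contained proof of this theorem. It uses
only linear algebra, Cauchy's estimates, Newton's method and the
implicit function theorem.
\end{abstract}

\section{Introduction}

A Liouville function, in the sense of Wilkie~\cite{Wilkie}, is an
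entire function
$$H(x)=\sum_{i=1}^{\infty} x^i/a_i$$
whose denominators $a_i$ are nonzero integers such that, for each
$l \geq 1$,
\begin{equation} \label{growth}
|a_{i+1}| > |a_i|^{i^l} \quad \mbox{for all but finitely many } i.
\end{equation}
Let $G:\C^n \times \C^n \rightarrow \C^n$ be a polynomial map. Wilkie
solved the system $G(\o{x},H(\o{x}))=0$ when $G$ has integer
coefficients and a balanced zero. Koiran~\cite{Koiran} solved it when
$G$ has arbitrary complex coefficients and a well balanced zero. This
was the missing step in the identification of the theory of
$(\C,+,\times,H)$ with the limit theory of generic
polynomials~\cite{Generic}. The survey~\cite{Kirby} describes the
context of these results.

The only proof of Koiran's theorem known to us is the original one. It
rests on an existence theorem for generic polynomials
from~\cite{Generic}, a predimension lemma from~\cite{KP}, the
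continuity of isolated roots, and three applications of effective
quantifier elimination over the reals. With these tools the roots are
tracked through all partial sums of $H$, uniformly over a compact
family of maps $G$. The proof below needs none of these results. It
works with one map $G$ and one partial sum, and the solution that it
produces is non-singular.

The definitions are recalled in section~\ref{balanced}.
Section~\ref{structure} contains the theorem, an outline of the
argument and two elementary tools. The proof occupies the last three
sections.

\section{Balanced Zeros} \label{balanced}

Functions of one variable act on tuples componentwise. We set
$|\o{x}|=\max_i |x_i|$ and use the associated operator norm for
matrices. For a polynomial $f$, we denote by $\|f\|$ the sum of the
moduli of its coefficients. A common zero of $p$ polynomials is
{\em regular} if their Jacobian matrix has rank $p$ at this point.

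A zero $(\o{\alpha},\o{\beta})$ of $G(\o{x},\o{y})$ is {\em balanced}
if the $\alpha_i$ are nonzero and pairwise distinct, and if
\begin{equation} \label{minor}
\det \frac{\partial G}{\partial((x_i)_{i \in I},(y_j)_{j \in J})}
(\o{\alpha},\o{\beta}) \neq 0
\end{equation}
for two complementary subsets $I,J$ of $\{1,\ldots,n\}$. Near such a
point the zero set of $G$ is a complex manifold. The zero is {\em well
balanced} if in addition none of the coordinates $x_i$ is constant on
the tangent space to this manifold at $(\o{\alpha},\o{\beta})$.

For an entire function $f$ we put
$$U_f(\o{x})=G(\o{x},f(\o{x})), \qquad
\Delta_f(\o{x})=\det U_f'(\o{x}).$$
From now on, a {\em solution for $f$} is a point $\o{x} \in \C^n$ with
$U_f(\o{x})=0$ and $\Delta_f(\o{x}) \neq 0$. Its {\em size} is
$$\max\bigl(|\o{x}|,\ 1/|\Delta_f(\o{x})|\bigr).$$
Whether $\o{x}$ is a solution, and if so its size, depend on $f$ only
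through the values $f(x_i)$ and $f'(x_i)$. The hypothesis on $G$ will
be used through the following consequence.

\begin{lemma} \label{jets}
Suppose that $G$ has a well balanced zero, and let $Z \subseteq \C$ be
finite. There exist $\o{\alpha},\o{\beta},\o{\mu} \in \C^n$ such that
the $\alpha_i$ are nonzero, pairwise distinct and outside $Z$, and
$\o{\alpha}$ is a solution for every $f$ with $f(\o{\alpha})=\o{\beta}$
and $f'(\o{\alpha})=\o{\mu}$.
\end{lemma}
\begin{proof}
In the zero set of $G$, a small connected neighbourhood of the well
balanced zero is a complex manifold made of balanced zeros. No $x_i$ is
constant on it, so the conditions $x_i \in Z$ define nowhere dense
subsets. Choose $(\o{\alpha},\o{\beta})$ outside these subsets. For $f$
as in the statement,
$$\Delta_f(\o{\alpha})=\det\left(
\frac{\partial G}{\partial \o{x}}(\o{\alpha},\o{\beta})+
\frac{\partial G}{\partial \o{y}}(\o{\alpha},\o{\beta})\,
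{\rm diag}(\o{\mu})\right).$$
In this polynomial in $\o{\mu}$ the coefficient of
$\prod_{j \in J}\mu_j$ is, up to sign, the determinant~(\ref{minor}).
Hence some $\o{\mu}$ makes it nonzero.
\end{proof}

\section{Structure of the Argument} \label{structure}

\begin{theorem}[Main Theorem] \label{main}
Let $H$ be a Liouville function and let
$G:\C^n \times \C^n \rightarrow \C^n$ be a complex polynomial map with
a well balanced zero. Then $G(\o{x},H(\o{x}))=0$ for some
$\o{x} \in \C^n$, which can be chosen with $\Delta_H(\o{x}) \neq 0$.
\end{theorem}

We fix $G$ and $H$. Let $\o{z} \in \C^r$ list the nonzero coefficients
of $G$, so that $G(\o{x},\o{y})=F(\o{x},\o{y},\o{z})$ where $F$ has
integer coefficients. Let $d$ be a large integer and set
$$N=2n(r+1), \qquad k=d-N, \qquad H_d(x)=\sum_{i=1}^d x^i/a_i.$$
We work in the affine space $\P$, containing $H_d$, of polynomials
\begin{equation} \label{family}
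f(x)=H_k(x)+t_1x^{k+1}+\cdots+t_Nx^d, \qquad \o{t} \in \C^N.
\end{equation}
All implied constants, and the meaning of ``$d$ is large'', depend only
on $G$ and $H$.

Suppose that there is no solution for $H$. By Newton's method, the
polynomials very close to $H_d$ then have no solution of moderate size.
We create a solution for some other element of $\P$ by interpolation,
and deform this element towards $H_d$. The size of the solution must
blow up, and on a well chosen path this happens only very near the end.
Since the size varies continuously, we can stop when it has a
{\em prescribed} large value $R_0$. We freeze this solution and start
again. After $r+1$ rounds we have a polynomial close to $H_d$ with
solutions of widely separated sizes $R_0,\ldots,R_r$. Together with
$t_1,\ldots,t_N$ they display $N+r+1$ different orders of magnitude.
This is impossible, because everything depends algebraically on the
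$N+r$ numbers $\o{t},\o{z}$.

Several ingredients come from earlier work. Newton's method was used
for this problem by Wilkie. The family~(\ref{family}) consists of
Koiran's modified partial sums, and he too uses~(\ref{growth}) to
exclude small algebraic relations between the last
coefficients~\cite{Koiran}. The principle that $r$ parameters can
account for at most $r$ degeneracies underlies the predimension lemma
of~\cite{KP}. (Our account of~\cite{Wilkie,Generic,KP} follows the one
in~\cite{Koiran}.) Counting orders of magnitude is an archimedean
version of Abhyankar's inequality for valuations, and moving a path off
the real axis is customary in numerical homotopy methods. What we add
is the accumulation of solutions of prescribed sizes.

Our first tool is a crude form of Perron's theorem on algebraic
dependence. A similar count is applied to non-singular solutions by
Wooley~\cite{Wooley}.

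\begin{lemma} \label{dependence}
Let $u_1,\ldots,u_p,w_0,\ldots,w_q$ be complex polynomials in
$\nu=p+q$ variables, of degree at most $\delta$, where $\delta \geq 2$.
\begin{itemize}
\item[(i)] There is a nonzero polynomial $Q$ of degree at most
$\delta^c$ such that $Q(w_0,\ldots,w_q)$ vanishes at every regular zero
of $(u_1,\ldots,u_p)$.
\item[(ii)] Suppose that for some integers $h \geq 2$ and
$1 \leq b \leq h$, all the $bu_i$ and $bw_i$ have integer coefficients
and norm at most $h$. Then $Q$ can be taken with integer coefficients
of modulus at most $h^{\delta^c}$.
\end{itemize}
Here $c$ depends only on $\nu$.
\end{lemma}
\begin{proof}
Let $E=((\nu+1)\delta)^{\nu}+1$. Consider the $E^{\nu+1}$ monomials in
$\o{u},\o{w}$ whose exponents are all smaller than $E$. As polynomials
in the $\nu$ variables they have degree less than $(\nu+1)\delta E$, so
they lie in a space of dimension at most
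$((\nu+1)\delta E)^{\nu}<E^{\nu+1}$. A linear dependence between them
is an identity
\begin{equation} \label{identity}
\sum_{\o{e}} u_1^{e_1}\cdots u_p^{e_p}\,Q_{\o{e}}(w_0,\ldots,w_q)=0
\end{equation}
in which the $Q_{\o{e}}$ have degree at most $(\nu+1)E$ and are not all
zero. Take for $Q$ a nonzero $Q_{\o{e}}$ with $e_1+\cdots+e_p$ minimal.
At a regular zero $P$, the $u_i$ are part of a system of local
holomorphic coordinates centred at $P$. By minimality, the coefficient
of $u_1^{e_1}\cdots u_p^{e_p}$ in the Taylor expansion
of~(\ref{identity}) is $Q(\o{w}(P))$. This proves (i).

In case (ii), our monomials multiplied by $b^{(\nu+1)E}$ have integer
coefficients of modulus at most $h^{(\nu+1)E}$. By Cramer's rule there
is a dependence with integer coefficients of modulus at most
$(E^{\nu+1}h^{(\nu+1)E})^{E^{\nu+1}}$.
\end{proof}

We will exploit the relation $Q=0$ by means of the observation behind
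the Newton polygon:
\begin{itemize}
\item[$(*)$] if $m \geq 1$ nonzero complex numbers add up to zero, then
$m \geq 2$ and the two largest moduli are within a factor $m$ of each
other.
\end{itemize}
The second tool is Newton's method.

\begin{lemma} \label{newton}
Let $d$ be large and $R \geq 2$. Suppose that $f \in \P$ has
$\|f\| \leq R$ and a solution of size at most $R$. If $g$ is entire and
$|g-f| \leq R^{-d^2}$ on the disc $|x| \leq R+1$, then $g$ has a
solution of size at most $2R$.
\end{lemma}
\begin{proof}
Let $\o{\alpha}$ be the given solution, $A=U_f'(\o{\alpha})$ and
$\rho=R^{-d^2/2}$. On the polydisc $|\o{x}-\o{\alpha}| \leq 1$ we have
$|U_f| \leq R^{O(d)}$ and $|U_g-U_f| \leq R^{O(d)}\rho^2$. Cauchy's
estimates give $|A| \leq R^{O(d)}$, and also
$|U_g'-A| \leq R^{O(d)}\rho$ on the polydisc
$B=\{|\o{x}-\o{\alpha}| \leq \rho\}$. Since $|\det A| \geq 1/R$ we have
$|A^{-1}| \leq R^{O(d)}$. For large $d$ it follows that
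$$|A^{-1}U_g(\o{\alpha})| \leq \frac{\rho}{2}, \qquad
|A^{-1}U_g'-{\rm Id}| \leq \frac{1}{2n} \ \mbox{ on } B.$$
Thus $\o{x} \mapsto \o{x}-A^{-1}U_g(\o{x})$ is a contraction of $B$
into itself, and its fixed point is a zero of $U_g$. At this point the
eigenvalues of $A^{-1}U_g'$ are within $\frac{1}{2n}$ of~$1$, so
$|\Delta_g| \geq (1-\frac{1}{2n})^n|\det A| \geq \frac{1}{2R}$.
\end{proof}

\section{Counting Orders of Magnitude} \label{counting}

For two real functions $A,B$ of $d$ which are eventually at least $2$,
write $A \prec B$ if for each $l$ we have $A^{d^l}<B$ for all large
$d$. In that case $A \prec \exp\sqrt{\log A\log B} \prec B$.
By~(\ref{growth}) the sequence $|a_i|$ is eventually increasing, it
tends to infinity, and $|a_{d+j}| \prec |a_{d+j+1}|$ for each fixed
integer $j$. We can therefore fix functions $R_0,\ldots,R_r$ of $d$
with
\begin{equation} \label{scales}
|a_k| \prec |a_{k+1}| \prec \cdots \prec |a_d|
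\prec R_r \prec \cdots \prec R_0 \prec |a_{d+1}|.
\end{equation}

\begin{proposition} \label{toomany}
If $d$ is large, no $f \in \P$ with $\|f-H_d\| \leq 1/(2|a_d|)$ has
solutions of all the sizes $R_0,\ldots,R_r$.
\end{proposition}
\begin{proof}
Suppose that $f$, written as in~(\ref{family}), has a solution
$\o{x}^{(j)}$ of size $R_j$ for each $j$. The point
$P=(\o{z},\o{t},\o{x}^{(0)},\ldots,\o{x}^{(r)})$ satisfies the
equations
$$F(\o{x}^{(j)},f(\o{x}^{(j)}),\o{z})=0 \qquad (0 \leq j \leq r).$$
Regard all coordinates of $P$, including $\o{z}$ and $\o{t}$, as
variables. We then have $p=n(r+1)$ polynomial equations in $p+N+r$
variables. The zero $P$ is regular, since the Jacobian matrix with
respect to the $\o{x}^{(j)}$ is block diagonal with invertible blocks.
For each $j$, one of the polynomials
$x^{(j)}_1,\ldots,x^{(j)}_n,\Delta_f(\o{x}^{(j)})$ has modulus
$R_j^{\pm 1}$ at $P$. Call it $w_j$.

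The equations and the $w_j$ have degree $O(d)$ and norm $d^{O(1)}$.
Their coefficients are rational, and a fixed power of
$|a_1\cdots a_k| \leq |a_k|^d$ is a common denominator. Let
$v_1,\ldots,v_{N+r+1}$ be the values at $P$ of
$t_1,\ldots,t_N,w_r,\ldots,w_0$, in this order. By
Lemma~\ref{dependence} we have $Q(\o{v})=0$ for a nonzero polynomial
$Q$ of degree $d^{O(1)}$, with integer coefficients of modulus at most
$|a_k|^{d^{O(1)}}$.

The hypothesis on $f$ gives $1/2 \leq |t_ia_{k+i}| \leq 3/2$. Put
$\lambda_0=\log|a_k|$ and $\lambda_i=\bigl|\log|v_i|\bigr|$. Up to
errors of at most $\log 2$, these numbers are the logarithms of the
successive terms $|a_k|,\ldots,R_0$ of~(\ref{scales}). Each ratio
$\lambda_i/\lambda_{i-1}$ therefore exceeds any given power of $d$ when
$d$ is large. On the other hand, $(*)$ applied to the terms of
$Q(\o{v})$ gives
$$\Bigl|\sum_i e_i\log|v_i|\Bigr| \leq d^{O(1)}\lambda_0$$
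for some integers $e_i$, not all zero, with $|e_i| \leq d^{O(1)}$. For
the last index $i$ with $e_i \neq 0$ we obtain
$\lambda_i \leq d^{O(1)}\lambda_{i-1}$, a contradiction.
\end{proof}

\section{A Starting Point for the Deformation} \label{start}

The next lemma creates a new solution without disturbing the solutions
whose coordinates lie in a given set $\Sigma$. The bounds do not depend
on the position of $\Sigma$.

\begin{lemma} \label{interpolation}
Let $f \in \P$ with $\|f\| \leq d+1$, and let $\Sigma \subseteq \C$
have at most $nr$ elements. There is a polynomial $g$ with
$\|g\| \leq 2^{O(d)}$ such that $g$ and $g'$ vanish on $\Sigma$, and
$f+g$ belongs to $\P$ and has a solution of size $O(1)$.
\end{lemma}
\begin{proof}
Using Lemma~\ref{jets} repeatedly, fix $nr+1$ triples
$(\o{\alpha},\o{\beta},\o{\mu})$, depending only on $G$, such that the
$n(nr+1)$ numbers $\alpha_i$ are all distinct. Let $2\gamma$ be the
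least distance between two of these numbers. A point of $\Sigma$ is at
distance less than $\gamma$ from at most one of them. Hence one of the
triples has $|\alpha_i-\xi| \geq \gamma$ for all $i$ and all
$\xi \in \Sigma$. We work with this triple, and set
$$D(x)=x^{k+1}\prod_{\xi \in \Sigma}
\left(\frac{x-\xi}{1+|\xi|}\right)^2.$$
Then $\|D\| \leq 1$. Moreover $|D(\alpha_i)| \geq 2^{-O(d)}$, because
$\alpha_i \neq 0$ and
$$\frac{|\alpha_i-\xi|}{1+|\xi|} \geq
\frac{|\alpha_i-\xi|}{1+|\alpha_i|+|\alpha_i-\xi|} \geq
\frac{\gamma}{1+|\alpha_i|+\gamma}.$$
We look for $g$ in the form $DT$. The conditions
$(f+DT)(\o{\alpha})=\o{\beta}$ and $(f+DT)'(\o{\alpha})=\o{\mu}$
prescribe values of modulus at most $2^{O(d)}$ for $T(\alpha_i)$ and
$T'(\alpha_i)$. Hermite interpolation provides such a $T$ of degree
less than $2n$, and $\|T\| \leq 2^{O(d)}$ since the nodes belong to a
fixed finite set. Finally $DT$ is divisible by $x^{k+1}$ and has degree
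at most $k+2nr+2n=d$, so $f+DT \in \P$. The size of the solution
$\o{\alpha}$ depends only on the triple.
\end{proof}

\section{Following a Solution Along a Path} \label{path}

We now deform $f+g$ back to $f$ and stop just before the end.

\begin{proposition} \label{step}
There is a constant $c \geq 1$ with the following property for large
$d$. Let $f$ and $\Sigma$ be as in Lemma~\ref{interpolation}, let
$S \geq 2^{d^2}$ and let $R \geq S^{d^c}$. Suppose that $f$ has no
solution of size at most $R$. Then some $\tilde{f} \in \P$ has a
solution of size exactly $R$ and satisfies
$$\|\tilde{f}-f\| \leq 1/S, \qquad
\tilde{f}=f \mbox{ and } \tilde{f}'=f' \mbox{ on } \Sigma.$$
\end{proposition}
\begin{proof}
Take $g$ from Lemma~\ref{interpolation} and put $\epsilon=S^{-2d^2}$.
For large $d$, the norms of $g$ and $f+g$ and the size of the solution
for $f+g$ are at most $S$. It is enough to find $s$ with
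$|s| \leq \epsilon$ such that $f+sg$ has a solution of size $R$.

{\em The path.} Let $\Gamma$ be the set of $(s,\o{x}) \in \C^{1+n}$
such that $\o{x}$ is a solution for $f+sg$. Its points are regular
zeros of the $n$ components of $U_{f+sg}(\o{x})$, which are polynomials
of degree $O(d)$ in $(s,\o{x})$. Let $w$ be any of the $n+1$
polynomials $x_1,\ldots,x_n,\Delta_{f+sg}(\o{x})$.
Lemma~\ref{dependence}(i), applied to the pair $s,w$, gives a
nontrivial relation
\begin{equation} \label{curve}
\sum_j q_{w,j}(s)\,w^j=0 \quad \mbox{on } \Gamma
\end{equation}
of degree $d^{O(1)}$. We keep only the terms with $q_{w,j} \neq 0$.
Altogether these polynomials have at most $d^{O(1)}$ roots, which is
less than $1/(2\epsilon)$. So we can choose $\sigma \in [0,\epsilon]$
at distance at least $\epsilon^2$ from the imaginary parts of all these
roots. Our path consists of the horizontal segment $L$ from
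$1+{\rm i}\sigma$ to ${\rm i}\sigma$, followed by the vertical segment
from ${\rm i}\sigma$ to $0$.

{\em The size reaches $R$.} On the disc $|x| \leq S+1$ we have
$|\sigma g| \leq \epsilon S(S+1)^d \leq S^{-d^2}$. By
Lemma~\ref{newton} applied to $f+g$, there is a solution of size at
most $2S<R$ for $s=1+{\rm i}\sigma$. The projection of $\Gamma$ to the
$s$-plane is a local homeomorphism by the implicit function theorem,
and the solutions of size at most $R$ above the path form a compact
subset of $\Gamma$. Our solution can therefore be continued along the
path as long as its size is at most $R$. By hypothesis it cannot arrive
at $s=0$ in this way, so its size equals $R$ at some point $s^*$ of the
path. It remains to show that $s^* \notin L$, for then
$|s^*| \leq \epsilon$.

{\em This does not happen on $L$.} If $s,s' \in L$ and $\zeta$ is a
root of $q_{w,j}$, then $|s-\zeta| \geq \epsilon^2$ and so
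$$|s'-\zeta| \leq |s-\zeta|+1 \leq (1+\epsilon^{-2})\,|s-\zeta|.$$
Hence $q_{w,j}$ does not vanish on $L$, and $\log|q_{w,j}|$ varies on
$L$ by at most $d^{O(1)}\log S$. At a point of $\Gamma$ where $s \in L$
and $w \neq 0$, we apply $(*)$ to~(\ref{curve}) and find $j \neq l$
with
$$(j-l)\log|w|=\log|q_{w,l}(s)|-\log|q_{w,j}(s)|+O(\log d).$$
Each of the $d^{O(1)}$ pairs $(j,l)$ thus confines $\log|w|$ to a fixed
interval of length at most $d^{O(1)}\log S$. All values of $\log|w|$
above $L$ therefore lie in a union of intervals of total length at most
$d^{O(1)}\log S$.

If $s^*$ were on $L$, then for one of our polynomials $w$ the function
$|w|$ or $1/|w|$ would take every value between $2S$ and $R$ above $L$.
This would force $\log R \leq d^{O(1)}\log S$, with an implied constant
independent of $c$. It suffices to take $c$ larger than that constant.
\end{proof}

\begin{proof}[Proof of the main theorem]
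Suppose that there is no solution for $H$. Take $d$ large and put
$R_{r+1}=|a_d|$. We construct $f_0,\ldots,f_{r+1} \in \P$ such that
$$\|f_j-H_d\| \leq R_j^{-d^3} \quad \mbox{and} \quad
f_j \mbox{ has solutions of sizes } R_0,\ldots,R_{j-1}.$$
The existence of $f_{r+1}$ will contradict Proposition~\ref{toomany}.

Start with $f_0=H_d$, and suppose that $f_j$ has been constructed for
some $j \leq r$. Write $R=R_j$, and note that
$\|f_j\| \leq d+1 \leq R$. By~(\ref{scales}) we have
$|a_{d+1}| \geq R^{d^3}$, and by~(\ref{growth}) we have
$|a_{i+1}| \geq |a_i|^2 \geq 2(R+1)|a_i|$ for $i>d$. On the disc
$|x| \leq R+1$ this gives
$$|H-f_j| \leq |H-H_d|+|H_d-f_j| \leq
\frac{2(R+1)^{d+1}}{|a_{d+1}|}+\frac{(R+1)^d}{R^{d^3}} \leq R^{-d^2}.$$
As $H$ has no solution, Lemma~\ref{newton} shows that $f_j$ has no
solution of size at most~$R$.

Let $\Sigma$ be the set of coordinates of the $j$ solutions already
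obtained, and let $S=2R_{j+1}^{d^3}$. Then $\Sigma$ has at most $nr$
elements, $S \geq 2^{d^2}$, and $R \geq S^{d^c}$ because
$R_{j+1} \prec R_j$. Let $f_{j+1}$ be the polynomial $\tilde{f}$ given
by Proposition~\ref{step} for $f=f_j$. It has a solution of size $R_j$.
It keeps the $j$ earlier solutions and their sizes, since it agrees
with $f_j$ to first order on $\Sigma$. Finally
$$\|f_{j+1}-H_d\| \leq R^{-d^3}+1/S \leq 2/S=R_{j+1}^{-d^3},$$
which completes the construction and the proof.
\end{proof}

\begin{remark}
The condition on the tangent space served only to find a starting point
away from $\Sigma$. It cannot be dropped when complex coefficients are
allowed. The map
$$G(\o{x},\o{y})=\bigl(x_1-1,\ (y_1-H(1))y_2-1\bigr)$$
has balanced zeros, but $G(\o{x},H(\o{x}))$ never vanishes.
\end{remark}

\end{document}
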